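\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diam}{diam}

\title{\bf A Simple Polynomial-Time $6$-Approximation for\\ Fair Sum-of-Radii Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(t,k)$-fair clustering problem of Chierichetti et al.~\cite{CKLV17} asks for a partition of red and blue points of a metric space into at most $k$ clusters, in none of which one color outnumbers the other by a factor larger than $t$. For the sum-of-radii objective, Bagheri Nezhad, Bandyapadhyay, and Chen~\cite{BBC25} gave the first polynomial-time constant-approximation, with factor $144+\epsilon$. Their proof uses degree-constrained subgraphs, an approximation algorithm for the unconstrained problem, and a long case analysis. We give a short proof of their theorem that uses none of these and lowers the factor to $6$. The algorithm is a single primal-dual loop, and its analysis consists of three elementary lemmas that rely on no outside result. The only property of fairness we need is that a disjoint union of fair clusters is fair. Hence the factor $6$ also holds for balanced clustering with any number of colors, where $180+\epsilon$ was known, and for fair representational clustering, which was left open in~\cite{BBC25}.
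\end{abstract}

\section{Introduction}

In \emph{sum-of-radii} clustering, a set $P$ of $n$ points in a metric space has to be split into at most $k$ clusters, and each cluster pays the radius of a smallest ball that contains it. The problem is NP-hard and admits a quasi-polynomial-time approximation scheme~\cite{GKKPV10}. In polynomial time, Charikar and Panigrahy~\cite{CP04} obtained the factor $3.504$, which was lowered to $3.389$ by Friggstad and Jamshidian~\cite{FJ22} and to $3+\epsilon$ by Buchem et al.~\cite{BERW24}.

Fairness constraints ask that every cluster represent each of several groups of points adequately. In the \emph{$(t,k)$-fair} model of Chierichetti et al.~\cite{CKLV17}, there are two groups, and their ratio in every cluster must lie between $1/t$ and $t$. In the \emph{balanced} model, there are $\ell\ge 2$ groups, and a cluster must take equally many points from each. The \emph{fair representational} model~\cite{BCFN19,BGKKRSS19} includes both: it prescribes a range for the share of each group in a cluster. All three constraints are \emph{mergeable}~\cite{AS21,CDHRS24}, meaning that they are preserved when two disjoint clusters are united. For sum-of-radii under mergeable constraints, Carta et al.~\cite{CDHRS24} gave a $(6+\epsilon)$-approximation whose running time is fixed-parameter tractable (FPT) in $k$. The factor in FPT time has since dropped to $2+\epsilon$; see Table~\ref{tab:summary}.

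Polynomial running time was first achieved by Bagheri Nezhad, Bandyapadhyay, and Chen~\cite{BBC25}. Their main theorem is a $(144+\epsilon)$-approximation for $(t,k)$-fair sum-of-radii, and they also give a $(180+\epsilon)$-approximation for the balanced model. To our knowledge, no other proof of either result has appeared. Their algorithm splits the points into small fair stars by computing a minimum-cost degree-constrained subgraph~\cite{Gab83}, and then clusters the stars with the algorithm of Buchem et al. The analysis merges optimal clusters that share a star and bounds the radii of the merged clusters by an exchange argument. Restoring the degree constraints after the exchange takes four structural lemmas, two of which have seventeen and twelve cases. This suggests two questions, the second of which is raised in~\cite{BBC25}.

\begin{tcolorbox}
\textbf{Question 1:} Is there a short, self-contained proof that $(t,k)$-fair sum-of-radii can be approximated within a constant factor in polynomial time?
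\end{tcolorbox}

\begin{tcolorbox}
\textbf{Question 2:} Does such a guarantee extend to general fairness constraints on $\ell\ge 2$ groups?
\end{tcolorbox}

\begin{table}[t]
\centering
\caption{Approximation factors for sum-of-radii in general metrics.}
\label{tab:summary}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Constraint} & \textbf{Approximation} & \textbf{Time} & \textbf{Reference}\\
\hline
None & $3+\epsilon$ & Poly & \cite{BERW24}\\
Mergeable & $6+\epsilon$ & FPT & \cite{CDHRS24}\\
Mergeable & $4+\epsilon$ & FPT & \cite{BC25}\\
Mergeable & $8/3+\epsilon$ & FPT & \cite{Gad26}\\
Mergeable & $2+\epsilon$ & FPT & \cite{GGY26}\\
$(t,k)$-fair (2 groups) & $144+\epsilon$ & Poly & \cite{BBC25}\\
Balanced ($\ell$ groups) & $180+\epsilon$ & Poly & \cite{BBC25}\\
\hline
$(t,k)$-fair (2 groups) & $\mathbf{6}$ & \textbf{Poly} & \textbf{Theorem~\ref{thm:main}}\\
Balanced ($\ell$ groups), mergeable & $\mathbf{6}$ & \textbf{Poly} & \textbf{Theorem~\ref{thm:general}}\\
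\hline
\end{tabular}
\end{table}

\subsection{Our Contributions and Techniques}

One argument answers both questions. Our first theorem is the main theorem of~\cite{BBC25}, with $6$ in place of $144+\epsilon$.

\begin{theorem}\label{thm:main}
The $(t,k)$-fair sum-of-radii problem can be approximated within a factor of $6$ in deterministic polynomial time.
\end{theorem}

\noindent\textbf{Our approach.}
We start with singleton clusters. In every round we select a ball and merge all the clusters that it meets. The selection is guided by a defect of the current clustering, which is either an unfair cluster or an excess of clusters. Each defect says something about the optimal balls. An unfair cluster is not a union of optimal clusters, so some optimal ball \emph{crosses} it, that is, has points both inside and outside it. If there are $k+\delta$ clusters, then the optimal balls together must be able to make $\delta$ merges. We charge every ball for the progress it would make on the defect, and select the first ball whose accumulated charge reaches its radius. The charges yield a lower bound on the optimum (\textbf{Lemma~\ref{lem:lower}}).

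We do not have to pay for all the selected balls. The diameter of an output cluster is bounded by a single chain of selected balls between its two farthest points. If this chain prefers early balls to late ones, then at most two of its balls cross any cluster that ever existed (\textbf{Lemma~\ref{lem:chain}}). It follows that the radii on the chains sum to at most three times the lower bound (\textbf{Lemma~\ref{lem:upper}}). Passing from radii to diameters costs another factor of $2$.

Since the argument never looks at the colors inside a cluster, it also proves the following.

\begin{theorem}\label{thm:general}
Balanced sum-of-radii with any number $\ell\ge2$ of groups can be approximated within a factor of $6$ in deterministic polynomial time. The same holds for fair representational sum-of-radii, and for every mergeable constraint on clusters that can be tested in polynomial time.
\end{theorem}

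\subsection{Related Work}

Our algorithm is built from classical ideas. Raising a dual variable on a violated component until something crossing it becomes tight is the primal-dual method of Agrawal, Klein, and Ravi~\cite{AKR95} and Goemans and Williamson~\cite{GW95}, here with balls in place of edges. Mergeability corresponds to the maximality property in that literature, and Lemma~\ref{lem:chain} plays the role of its reverse-delete step; see~\cite{GW97}. The rounds that reduce the number of clusters use Wolsey's truncated inequalities for submodular covering~\cite{Wol82}, as in the primal-dual algorithm of Fujito~\cite{Fuj99}.

For sum-of-radii, tight balls go back to Charikar and Panigrahy~\cite{CP04}, and Buchem et al.~\cite{BERW24} form clusters from connected components of such balls. Both place dual variables on points and handle $k$ by a Lagrange multiplier. Merging overlapping balls to satisfy a mergeable constraint is used in the FPT algorithms of~\cite{CDHRS24,BC25}. Bounding a merged cluster along one extremal path, chosen so that nothing is charged too often, is also the plan of~\cite{BBC25}. What we add is the observation that dual variables on clusters pay for the diameters of the final components.

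\paragraph{Organization.}
Section~\ref{sec:prelims} fixes the notation. Sections~\ref{sec:main} and~\ref{sec:general} prove Theorems~\ref{thm:main} and~\ref{thm:general}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelims}

Let $(P,d)$ be a metric space with $n$ points. A \emph{clustering} is a partition of $P$ into nonempty sets, called \emph{clusters}. A cluster $X$ has \emph{radius} $\min_{c\in P}\max_{p\in X}d(c,p)$ and \emph{diameter} $\diam(X)=\max_{p,q\in X}d(p,q)$. Its radius is at most its diameter. The \emph{cost} of a clustering is the sum of the radii of its clusters.

An instance of \emph{$(t,k)$-fair sum-of-radii} consists of $(P,d)$, a partition of $P$ into red points $P_1$ and blue points $P_2$, and integers $t,k\ge1$. A set $X\subseteq P$ is \emph{fair} if
\[
|X\cap P_1|\le t\,|X\cap P_2| \qquad\text{and}\qquad |X\cap P_2|\le t\,|X\cap P_1|.
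\]
A clustering is \emph{feasible} if it has at most $k$ clusters and all of them are fair. We write $\OPT$ for the minimum cost of a feasible clustering.\footnote{The formal definition in~\cite{BBC25} asks for $k$ distinct centers and integer radii. This makes no difference here. We bound diameters, so every output cluster can be centered at one of its own points, and unused centers get radius $0$. For integer radii, replace $d$ by the metric $\lceil d\rceil$.} Adding up the defining inequalities gives the one fact about fairness that we use.

\begin{observation}\label{obs:merge}
A union of pairwise disjoint fair sets is fair.
\end{observation}

In particular, a feasible clustering exists if and only if $P$ is fair, which we assume from now on.

A \emph{ball} $B$ is given by a center $c\in P$ and a radius $r(B)\in\{d(c,p)\mid p\in P\}$, and it contains the points within distance $r(B)$ of $c$. There are at most $n^2$ balls. A ball \emph{meets} a set $S$ if it contains a point of $S$, and it \emph{crosses} $S$ if it meets both $S$ and $P\setminus S$.

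\section{The Algorithm for $(t,k)$-Fair Sum-of-Radii Clustering}\label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}. The algorithm keeps a \emph{slack} $s(B)$ for every ball. We write $\X_j$ for the clustering at the start of round $j$, and $m_j(B)$ for the number of clusters of $\X_j$ that $B$ meets.

\begin{tcolorbox}
\textbf{The Algorithm.}

\smallskip
\textbf{1.} Let $\X_1$ be the partition of $P$ into singletons. Set $s(B)=r(B)$ for every ball $B$.

\smallskip
\textbf{2.} For $j=1,2,\ldots$, return $\X_j$ if it is feasible, and otherwise perform round $j$:
\begin{enumerate}[label=(\alph*),itemsep=3pt,topsep=3pt]
\item Define a \emph{demand} $\delta_j\ge 1$ and a \emph{rate} $a_j(B)\ge0$ for every ball $B$.
\begin{itemize}[itemsep=1pt,topsep=1pt]
\item \emph{Fairness round.} If $\X_j$ has an unfair cluster, pick one and call it $S_j$. Set $\delta_j=1$. Set $a_j(B)=1$ if $B$ crosses $S_j$, and $a_j(B)=0$ if not.
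\item \emph{Cardinality round.} Otherwise, set $\delta_j=|\X_j|-k$ and $a_j(B)=\min\{m_j(B)-1,\ \delta_j\}$.
\end{itemize}
\item Among the balls of positive rate, \emph{select} a ball $B_j$ that minimizes $s(B)/a_j(B)$, and let $y_j$ be this minimum. Decrease every slack $s(B)$ by $y_j\,a_j(B)$.
\item Obtain $\X_{j+1}$ from $\X_j$ by merging all the clusters that $B_j$ meets into one.
\end{enumerate}
\end{tcolorbox}

Fix an optimal clustering $\{C_1^*,\ldots,C_\kappa^*\}$, where $\kappa\le k$, and balls $B_i^*\supseteq C_i^*$ with $\sum_i r(B_i^*)=\OPT$. We begin by showing that these balls satisfy every demand.

\begin{lemma}\label{lem:lower}
In every round $j$, we have $\sum_{i=1}^{\kappa}a_j(B_i^*)\ge\delta_j$.
\end{lemma}

\begin{proof}
Consider a fairness round. If no $B_i^*$ crossed $S_j$, then $S_j$ would be a union of optimal clusters, and hence fair by Observation~\ref{obs:merge}. So some $B_i^*$ has rate $1$.

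For a cardinality round, form a multigraph with vertex set $\X_j$ by joining, for each $i$, the clusters that $B_i^*$ meets by a path with $m_j(B_i^*)-1$ edges. These $\kappa$ paths cover all vertices, so the multigraph has at most $k$ components and thus at least $|\X_j|-k$ edges. That is, $\sum_i(m_j(B_i^*)-1)\ge\delta_j$. The terms are nonnegative, so the inequality remains true when each is capped at $\delta_j$.
\end{proof}

\begin{observation}\label{obs:time}
The algorithm returns a feasible clustering in polynomial time.
\end{observation}

\begin{proof}
By Lemma~\ref{lem:lower}, every round has a ball of positive rate. Such a ball meets at least two clusters, so every round lowers the number of clusters. As $\{P\}$ is feasible, there are fewer than $n$ rounds, each of which examines at most $n^2$ balls. The numbers have polynomial length, because round $j$ multiplies a common denominator of the slacks by $a_j(B_j)\le n$.
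\end{proof}

Let $T$ be the number of rounds and let $\X=\X_{T+1}$ be the output. By the choice of $y_j$, slacks stay nonnegative and $y_j\ge0$. The slack of $B_j$ drops to zero in round $j$ and therefore stays zero. Hence
\begin{equation}\label{eq:dual}
\sum_{j=1}^T y_j\,a_j(B)\le r(B)\quad\text{for every ball $B$, with equality if $B$ is selected.}
\end{equation}
The next lemma is the counterpart of Lemma~\ref{lem:lower} for the output.

\begin{lemma}\label{lem:upper}
There is a set $\K$ of selected balls such that
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\sum_{X\in\X}\diam(X)\le 2\sum_{B\in\K}r(B)$, and
\item $\sum_{B\in\K}a_j(B)\le 3\delta_j$ in every round $j$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:six}
The cost of $\X$ is at most $\sum_{X\in\X}\diam(X)\le 6\cdot\OPT$.
\end{corollary}

\begin{proof}
Using, in this order, the equality in~\eqref{eq:dual}, Lemma~\ref{lem:upper}(ii), Lemma~\ref{lem:lower}, and the inequality in~\eqref{eq:dual},
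\[
\sum_{B\in\K}r(B)=\sum_{j=1}^T y_j\sum_{B\in\K}a_j(B)
\le 3\sum_{j=1}^T y_j\delta_j
\le 3\sum_{i=1}^{\kappa}\sum_{j=1}^T y_j\,a_j(B_i^*)
\le 3\cdot\OPT .
\]
Now apply Lemma~\ref{lem:upper}(i).
\end{proof}

Observation~\ref{obs:time} and Corollary~\ref{cor:six} give Theorem~\ref{thm:main}, so only Lemma~\ref{lem:upper} remains.

\subsection{Proof of Lemma~\ref{lem:upper}}

A \emph{chain} from $p$ to $q$ is a sequence of selected balls in which the first contains $p$, the last contains $q$, and consecutive balls share a point. The empty sequence counts as a chain from $p$ to $p$. A chain is \emph{simple} if it repeats no ball; any chain can be made simple by deleting balls. By step~(c), the clusters of $\X_j$ are the connected components of the hypergraph on $P$ with edges $B_1,\ldots,B_{j-1}$. So each of these balls lies inside a cluster of $\X_j$, and any two points in the same cluster of $\X_j$ are joined by a simple chain of these balls.

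\begin{lemma}\label{lem:chain}
Any two points in the same cluster of $\X$ are joined by a simple chain such that, for every $j$, each cluster of $\X_j$ is crossed by at most two balls of the chain.
\end{lemma}

We first derive Lemma~\ref{lem:upper} from this. For each $X\in\X$, take such a chain between two points of $X$ at distance $\diam(X)$, and let $\K$ be the set of all balls on these chains. The balls of the chain for $X$ lie inside $X$, so different chains share no ball. Two points of a ball $B$ are at distance at most $2r(B)$, so (i) follows from the triangle inequality.

To prove (ii), fix a round $j$. A cluster of $\X_j$ lies inside a single cluster of $\X$, so only one of the chains can meet it. Therefore
\begin{equation}\label{eq:two}
\text{each cluster of $\X_j$ is crossed by at most two balls of $\K$.}
\end{equation}
In a fairness round, \eqref{eq:two} applied to $S_j$ gives $\sum_{B\in\K}a_j(B)\le2\le 3\delta_j$.

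In a cardinality round, all clusters of $\X_j$ are fair, and by Observation~\ref{obs:merge} so are those of $\X_T$. Since $\X_T$ was not returned, $|\X_T|>k$. Consider a cluster $Y\in\X_T$, and say it is the union of $g$ clusters of $\X_j$. Let $\K_Y$ be the set of balls $B\in\K$ with $B\subseteq Y$ and $m_j(B)\ge2$. Such a ball crosses every cluster of $\X_j$ that it meets, so $\sum_{B\in\K_Y}m_j(B)\le2g$ by~\eqref{eq:two}. It also satisfies $m_j(B)\le g$, and thus
\[
\sum_{B\in\K_Y}\bigl(m_j(B)-1\bigr)\le\Bigl(1-\frac1g\Bigr)\sum_{B\in\K_Y}m_j(B)\le 2(g-1).
\]
The right-hand sides sum to $2(|\X_j|-|\X_T|)$ over all $Y\in\X_T$. Every ball of $\K$ other than $B_T$ lies inside some $Y\in\X_T$, and so it belongs to $\K_Y$ or has rate $0$. The ball $B_T$, like every ball, has rate at most $\delta_j$. Hence
\[
\sum_{B\in\K}a_j(B)\le\delta_j+2\bigl(|\X_j|-|\X_T|\bigr)\le\delta_j+2\bigl(|\X_j|-k\bigr)=3\delta_j ,
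\]
which is (ii). \qed

\subsection{Proof of Lemma~\ref{lem:chain}}

The balls $B_1,\ldots,B_T$ are distinct, since a ball has rate $0$ in all rounds after its selection. Give $B_h$ the weight $2^h$, and take a chain of minimum total weight between the two points. This chain is simple. Suppose that three of its balls, $A$, $A'$, $A''$ in this order, cross a cluster $S\in\X_j$. None of $B_1,\ldots,B_{j-1}$ crosses $S$, so $A'$ has weight at least $2^j$. Pick $u\in A\cap S$ and $v\in A''\cap S$. These points are joined by a simple chain of balls from $B_1,\ldots,B_{j-1}$, whose weight is at most $\sum_{h=1}^{j-1}2^h<2^j$. Substituting it for the balls strictly between $A$ and $A''$ yields a lighter chain between the original two points, a contradiction. \qed

\section{The Algorithm for Balanced Sum-of-Radii Clustering and Beyond}\label{sec:general}

We turn to Theorem~\ref{thm:general}. By a \emph{mergeable constraint on clusters} we mean a family $\mathcal F$ of subsets of $P$ that is closed under disjoint unions. The task is to find a cheapest clustering with at most $k$ clusters, all in $\mathcal F$.

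\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call a set fair if it belongs to $\mathcal F$. Section~\ref{sec:main} uses fairness only through Observation~\ref{obs:merge} and through a polynomial-time test of whether a cluster is fair. Both hold by assumption, so the same algorithm is a polynomial-time $6$-approximation.

In fair representational clustering, we are given groups $P_1,\ldots,P_\ell$ and rationals $\alpha_i,\beta_i$, and $\mathcal F$ consists of the sets $X$ with
\[
\alpha_i|X|\le|X\cap P_i|\le\beta_i|X|\qquad\text{for all }1\le i\le\ell .
\]
These inequalities are easy to test and add up over disjoint sets. Balanced clustering is the case in which the groups partition $P$ and $\alpha_i=\beta_i=1/\ell$ for all $i$.
\end{proof}

Taking $\ell=2$, $\alpha_i=1/(t+1)$, and $\beta_i=t/(t+1)$ shows that Theorem~\ref{thm:main} holds for every rational $t\ge1$. Non-integer $t$ is another case left open in~\cite{BBC25}.

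\section{Conclusion and Open Questions}\label{sec:conclusion}

One primal-dual loop enforces both fairness and the bound on the number of clusters, and one chain of balls per cluster accounts for its cost. We aimed for a short proof rather than the smallest factor. Can the factor $3+\epsilon$ of the unconstrained problem~\cite{BERW24} be matched in polynomial time under every mergeable constraint? Our analysis also depends on the fact that a cluster costs no more than its diameter, however many points it has. It therefore says nothing about $(t,k)$-fair median or means, for which~\cite{BBC25} also asks for a polynomial-time constant-approximation.

\end{document}
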